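\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Det}{Det}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Symmetric principal minors \\ and a pencil of Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that quartics built from the $2{\times}2{\times}2$-hyperdeterminant
characterize the principal minors of symmetric matrices. The proof is an induction on the
size of the matrix, needs no genericity hypothesis, and works over every integral domain.
\end{abstract}

\section{Introduction}

A symmetric $n{\times}n$-matrix $A=(a_{ij})$ determines a vector $A_*$ with one coordinate
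for each subset $I$ of $[n]=\{1,\ldots,n\}$. The coordinate $A_I$ is the determinant of the
submatrix $A[I]$ with rows and columns in $I$, and $A_\emptyset=1$. Holtz and
Sturmfels~\cite{HS} showed that these vectors satisfy hyperdeterminantal equations, and they
gave a converse for nondegenerate vectors. Our purpose is to obtain the complete
characterization by an elementary induction. Let $R$ be an integral domain, and let
$p=(p_I)$ be a vector in $R^{2^n}$ with $p_\emptyset=1$. We call $p$ {\em realizable} over
$R$ if $p=A_*$ for some symmetric matrix $A$ with entries in $R$.

Small matrices show what to expect. For distinct indices $i,j,k$, set
$$ d_{ij} \,:=\, p_ip_j-p_{ij}, \qquad
   g_{ijk} \,:=\, p_{ijk}-p_ip_{jk}-p_jp_{ik}-p_kp_{ij}+2p_ip_jp_k . $$
If $p=A_*$, then expanding the minors gives
\begin{equation} \label{dg}
 d_{ij} \,=\, a_{ij}^2 \qquad \hbox{and} \qquad g_{ijk} \,=\, 2\,a_{ij}a_{ik}a_{jk}.
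\end{equation}
So for $n=2$ we need $d_{12}$ to be a square, and for $n=3$ we meet the equation
$g_{123}^2=4d_{12}d_{13}d_{23}$. As noticed in~\cite{HS}, this is the vanishing of Cayley's
{\em hyperdeterminant} $\Det$. The latter is the homogeneous quartic in eight unknowns that
arises as the discriminant of the binary quadratic form
\begin{equation} \label{form}
 (up_1+sp_{13})(up_2+sp_{23}) \,-\, (up_\emptyset+sp_3)(up_{12}+sp_{123})
\end{equation}
in $u$ and $s$. Indeed, when $p_\emptyset=1$, the unimodular substitution
$(u,s)=(w-p_3t,\,t)$ turns (\ref{form}) into $d_{12}w^2-g_{123}wt+d_{13}d_{23}t^2$, so that
\begin{equation} \label{det}
 \Det(p) \,=\, g_{123}^2-4\,d_{12}d_{13}d_{23}.
\end{equation}
In particular, $\Det$ is symmetric in the indices $1,2,3$.

For general $n$, choose a three-element set $T\subseteq[n]$ and an indeterminate $x_l$ for
each $l\notin T$. We sum out the indices outside $T$ and take the hyperdeterminant of the
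eight resulting polynomials:
\begin{equation} \label{H}
 H_T(p) \,:=\, \Det\Bigl(\Bigl(\,\sum_{I\subseteq[n]\setminus T}
 p_{I\cup J}\,x^I\Bigr)_{J\subseteq T}\Bigr),
 \qquad \hbox{where} \quad x^I:=\prod_{l\in I}x_l .
\end{equation}
The coefficients of $H_T(p)$ are quartics in $p$. The coefficient of $(x^I)^4$ is
$\Det\bigl((p_{I\cup J})_{J\subseteq T}\bigr)$, and these particular coefficients are the
{\em hyperdeterminantal relations} of~\cite{HS}. We prove the following.

\begin{theorem} \label{main}
A vector $p\in R^{2^n}$ with $p_\emptyset=1$ is realizable over the integral domain $R$ if
and only if
\begin{itemize}
\item[\rm (i)] each $d_{ij}$ is a square in $R$, and
\item[\rm (ii)] each $H_T(p)$ is the zero polynomial.
\end{itemize}
\end{theorem}

Condition (i) is automatic over $\C$, and over $\R$ it reads $p_{ij}\leq p_ip_j$. The
``only if'' part contains \cite[Theorem~2]{HS}. The ``if'' part is a converse that assumes
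no nondegeneracy. It uses more coefficients of $H_T(p)$ than the hyperdeterminantal
relations, and it has to.

\begin{example}
Take $n=4$, $p_\emptyset=1$, $p_{1234}=-1$, and all other coordinates zero, as in
\cite[Example~3]{HS}. Each $H_T(p)$ equals $x_l^2$, where $l$ is the index outside $T$.
The coefficients of $1$ and $x_l^4$ vanish, so the hyperdeterminantal relations hold.
The middle coefficient shows that $p$ is not realizable.
\end{example}

In Section~\ref{sec_pencil} we describe earlier proofs, introduce our only tool, and show
that (i) and (ii) are necessary. Section~\ref{sec_converse} shows that they are sufficient.
This completes the proof of Theorem~\ref{main}, and the rest of the paper relates it to the
statements in~\cite{HS}. Section~\ref{sec_generic} treats the case $n=4$ and the
nondegenerate converse \cite[Theorem~6]{HS}. That converse is false as stated, so we give a
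counterexample and prove two corrected versions. Section~\ref{sec_module} translates
Theorem~\ref{main} into the language of group orbits.

\section{Earlier Work and Schur Complements} \label{sec_pencil}

The converse in~\cite{HS} assumes strict Hadamard--Fischer inequalities and adds relations
of degrees nine and ten. Leaf~\cite{Leaf} found another test for generic vectors. The first
criterion for all vectors is due to Oeding~\cite{Oeding}, who proved Theorem~\ref{main}
over $\C$ by representation theory. The simplest earlier proof known to us is that of
Al~Ahmadieh and Vinzant~\cite{AV}, which builds on~\cite{KPV} and covers unique
factorization domains. They attach a multiaffine polynomial $F$ to $p$ and show that its
Rayleigh differences $\partial_iF\,\partial_jF-F\,\partial_i\partial_jF$ are squares.
After splitting $F$ into irreducible factors, they arrange the square roots in a matrix of
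rank one modulo $F$. A divisibility lemma for the minors of that matrix and a degree count
then produce $A$ from its adjugate. Our proof needs none of these steps.

We do borrow three ideas. Viewing $\Det$ as the discriminant of a quadratic that ought to
be a square is central to~\cite{AV}. Oeding's induction on $n$ uses the line spanned by the
two halves $(p_I)$ and $(p_{I\cup n})$ of $p$. The algorithm of Griffin and
Tsatsomeros~\cite{GT} rebuilds a generic matrix from a submatrix and a Schur complement,
which differ by a matrix of rank at most one. The step we add is to regard the whole line
as a single vector over $R[t]$, and to apply the induction hypothesis over that ring. We
have not seen this argument, or the statement for all integral domains, elsewhere.

Let $n\geq2$. The {\em pencil} of $p$ is the vector $q$ over $R[t]$ with coordinates
\begin{equation} \label{pencil}
 q_I \,:=\, (1-p_nt)\,p_I \,+\, t\,p_{I\cup n} \qquad \hbox{for} \quad I\subseteq[n-1].
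\end{equation}
It has $q_\emptyset=1$. Multiplying out, we find for distinct $i,j<n$ that
\begin{equation} \label{small}
 q_i \,=\, p_i-d_{in}t \qquad \hbox{and} \qquad
 q_iq_j-q_{ij} \,=\, d_{ij}-g_{ijn}t+d_{in}d_{jn}t^2 .
\end{equation}

\begin{lemma} \label{step}
{\rm (a)} A symmetric matrix $A=\begin{pmatrix} B & v\\ v^\top & p_n\end{pmatrix}$ realizes
$p$ if and only if $B-t\,vv^\top$ realizes $q$.

{\rm (b)} For each three-element set $T\subseteq[n-1]$, we have $H_T(p)=0$ if and only if
$H_T(q)=0$.
\end{lemma}

\begin{proof}
(a) For $I\subseteq[n-1]$, let $v_I$ be the part of $v$ indexed by $I$. Then
$$ (B-t\,vv^\top)_I \,\,=\,\, \det\begin{pmatrix} B[I] & v_I\\ t\,v_I^\top & 1\end{pmatrix}
   \,\,=\,\, (1-p_nt)\,A_I \,+\, t\,A_{I\cup n}. $$
The first equality is Schur's formula. The second holds because the last row equals
$(1-p_nt)\cdot(0,1)+t\cdot(v_I^\top,p_n)$. Now compare coefficients of $t$ with
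(\ref{pencil}).

(b) The eight sums in (\ref{H}) for $q$ arise from those for $p$ by substituting
$x_n=t/(1-p_nt)$ and multiplying by $1-p_nt$. The substitution is invertible and $\Det$ is
homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, necessity]
Let $p$ be realizable. Condition (i) follows from (\ref{dg}), and so does (ii) for $n=3$, in
view of (\ref{det}). For $n>3$, relabel the indices so that $n\notin T$. By
Lemma~\ref{step}(a), the pencil $q$ is realizable over $R[t]$. Hence $H_T(q)=0$ by induction
on $n$, and $H_T(p)=0$ by Lemma~\ref{step}(b).
\end{proof}

\section{The Converse} \label{sec_converse}

We now run the same induction backwards. The point is that any symmetric matrix realizing
the pencil must have the shape $B-t\,vv^\top$.

\begin{proof}[Proof of Theorem~\ref{main}, sufficiency]
We use induction on $n$, for all integral domains at once. The case $n=1$ is trivial. Let
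$n\geq2$, and let $p$ satisfy (i) and (ii). By (i), we can write $d_{in}=v_i^2$ and
$d_{ij}=r_{ij}^2$ in $R$ for distinct $i,j<n$. The constant term of $H_{\{i,j,n\}}(p)$
vanishes, so (\ref{det}) gives $g_{ijn}=\pm2r_{ij}v_iv_j$. Then (\ref{small}) becomes
\begin{equation} \label{square}
 q_i \,=\, p_i-v_i^2\,t \qquad \hbox{and} \qquad
 q_iq_j-q_{ij} \,=\, (r_{ij}\mp v_iv_j\,t)^2 .
\end{equation}
Thus $q$ satisfies (i) over the integral domain $R[t]$. It satisfies (ii) by
Lemma~\ref{step}(b). By induction, some symmetric matrix $M$ over $R[t]$ realizes $q$.

The formulas (\ref{square}) give the diagonal entries of $M$ and the squares of its other
entries. In an integral domain a square determines its root up to sign. Hence $M=B-tC$,
where $B$ and $C$ are symmetric matrices over $R$ with $c_{ii}=v_i^2$ and
$c_{ij}=\pm v_iv_j$.

We claim that $C=vv^\top$ after changing the signs of some $v_i$. This is clear if $v=0$.
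Otherwise, say $v_1\neq0$, and choose the signs of the other $v_i$ so that $c_{1i}=v_1v_i$.
For $1<i<j<n$, the minor $M_{1ij}=q_{1ij}$ has degree at most one in $t$. Its coefficient
of $t^3$ is therefore
$$ 0 \,\,=\,\, -\det\begin{pmatrix} v_1^2 & v_1v_i & v_1v_j\\ v_1v_i & v_i^2 & c_{ij}\\
   v_1v_j & c_{ij} & v_j^2\end{pmatrix} \,\,=\,\, v_1^2\,(c_{ij}-v_iv_j)^2 , $$
which proves the claim. So $B-t\,vv^\top$ realizes $q$, and $p$ is realizable by
Lemma~\ref{step}(a).
\end{proof}

\section{Twenty Quartics and the Nondegenerate Case} \label{sec_generic}

For $n=4$ there are four polynomials $H_T(p)$, each with five coefficients. We call these
coefficients the {\em twenty quartics}. The outer ones, the next ones and the middle ones
number $8$, $8$ and $4$, and they have the multidegrees of the three classes of generators
in \cite[Section~4]{HS}. The criterion in \cite[Corollary~9]{HS} rests on a computer
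calculation. Theorem~\ref{main} gives it by hand:

\begin{corollary} \label{four}
A vector $p\in\C^{16}$ with $p_\emptyset=1$ is realizable over $\C$ if and only if the twenty
quartics vanish at $p$. It is realizable over $\R$ if and only if, in addition, $p$ is real
and all $d_{ij}\geq0$.
\end{corollary}

We turn to \cite[Theorem~6]{HS}. Theorem~\ref{main} already decides the realizability of
the vectors considered there, so what follows concerns only the particular equations in
that statement. For distinct $i,j,k,l$, let
$$ f_{ijkl} \,:=\, p_{ijkl}-\sum p_ip_{jkl}+\sum p_ip_jp_{kl}-3p_ip_jp_kp_l
   -\sum d_{ij}d_{kl}, $$
where the sums run over the $4$, $6$ and $3$ distinct terms obtained by permuting the
indices. (This corrects a misprinted subscript in~\cite{HS}.) The extra relations are
\begin{gather}
 g_{ijk}\,g_{ijl}\,g_{ikl} \,\,=\,\, 4\,g_{jkl}\,d_{ij}d_{ik}d_{il}, \label{nine}\\
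 2f_{ijkl}\,d_{ij}d_{ik}d_{il} \,+\, g_{ijk}g_{ikl}\,d_{ij}d_{il}
 \,+\, g_{ijl}g_{ikl}\,d_{ij}d_{ik} \,+\, g_{ijk}g_{ijl}\,d_{ik}d_{il} \,\,=\,\, 0. \label{ten}
\end{gather}
Use $p_\emptyset$ to make $d$, $g$, $f$ homogeneous of degrees $2$, $3$, $4$. The {\em shift}
of a homogeneous polynomial by a set $I$, disjoint from its indices, is obtained by replacing
each $p_J$ with $p_{I\cup J}$. We mark shifts by a superscript. The nondegeneracy hypothesis
of~\cite{HS} is that $p$ is real and
\begin{equation} \label{strict}
 d^I_{ij} \,=\, p_{I\cup i}\,p_{I\cup j}-p_I\,p_{I\cup\{i,j\}} \,>\, 0
 \qquad \hbox{for all $I$ and all distinct $i,j\notin I$.}
\end{equation}

Every real or complex vector $p=A_*$ satisfies (\ref{nine}) and all shifts of (\ref{ten}).
Indeed, inclusion--exclusion on fixed points shows that $f_{ijkl}$ is the contribution of
the $4$-cycles to the determinant $A_{ijkl}$, namely
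$-2(a_{ij}a_{jk}a_{kl}a_{li}+a_{ij}a_{jl}a_{lk}a_{ki}+a_{ik}a_{kj}a_{jl}a_{li})$.
Together with (\ref{dg}), this gives (\ref{nine}) and (\ref{ten}). If $A_I\neq0$, then the
ratios $A_{I\cup J}/A_I$ are the principal minors of the Schur complement of $A[I]$, so the
shift of (\ref{ten}) by $I$ holds. It holds for all $A$ by continuity.

Theorem~6 of~\cite{HS} asserts that, under (\ref{strict}), these relations and the
hyperdeterminantal relations are also sufficient. Its proof solves the shift of (\ref{ten})
for $p_{I\cup\{i,j,k,l\}}$. The coefficient of this unknown is
\begin{equation} \label{coeff}
 2\,p_I^3\,d^I_{ij}\,d^I_{ik}\,d^I_{il},
\end{equation}
and (\ref{strict}) does not prevent $p_I$ from vanishing. The assertion can then fail.

\begin{example} \label{counter}
Let $A$ be the $5{\times}5$-matrix with zeros on the diagonal and ones elsewhere. Its
principal minors of sizes $0,1,\ldots,5$ are $1,0,-1,2,-3,4$. Let $p$ agree with $A_*$,
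except that $p_{12345}=0$. Then (\ref{strict}) holds, since $-1<0$, $\,0<1$, $\,3<4$ and
$0<9$. Each hyperdeterminantal relation that involves $y=p_{12345}$ reads
$$ (y-6)^2-4(9-2y) \,=\, y(y-4) \,=\, 0, $$
so it holds at $p$. The relations (\ref{nine}) do not involve $y$. A shift of (\ref{ten})
involves $y$ only when $\#I=1$, and then the coefficient (\ref{coeff}) is zero. So $p$
satisfies all these relations, because $A_*$ does.

Suppose that a symmetric matrix realizes $p$. It has zero diagonal and off-diagonal entries
$\pm1$. After conjugation by a diagonal sign matrix, its first row is that of $A$. The
minors $p_{1jk}=2$ then force it to equal $A$, whose determinant is not zero. Hence $p$ is
not realizable.
\end{example}

One can repair the statement in two ways. Part (b) below keeps the hypothesis and replaces
the relations of degrees nine and ten by quartics. Part (c) keeps the relations and adds the
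missing hypothesis. The reconstruction of $A$ in the proof follows~\cite{HS}.

\begin{theorem} \label{generic}
Let $n\geq4$, and let $p\in\R^{2^n}$ with $p_\emptyset=1$ satisfy (\ref{strict}). The
following are equivalent:
\begin{itemize}
\item[\rm (a)] $p$ is realizable over $\R$;
\item[\rm (b)] $p$ is a zero of all shifts of the twenty quartics, on every set of four indices.
\end{itemize}
If $p_I\neq0$ whenever $\#I\leq n-4$, then they are also equivalent to
\begin{itemize}
\item[\rm (c)] $p$ satisfies the hyperdeterminantal relations, the relations (\ref{nine}),
and all shifts of (\ref{ten}).
\end{itemize}
\end{theorem}

\begin{proof}
The quartics in (b) are the coefficients of the monomials $(x^I)^4x_l^m$, $l\notin I$, in the
polynomials $H_T(p)$. So (a) implies (b) and (c), by Theorem~\ref{main} and the discussion
above.

Assume (b) or (c). In both cases the hyperdeterminantal relations and (\ref{nine}) hold. In
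case (b), we get (\ref{nine}) from Corollary~\ref{four}, applied to each set of four indices.
Define a real symmetric matrix by
$$ a_{ii}:=p_i, \qquad a_{1j}:=\sqrt{d_{1j}}, \qquad
   a_{jk}:=\frac{g_{1jk}}{2\,a_{1j}a_{1k}} \qquad (1<j<k). $$
Then $a_{jk}^2=d_{jk}$ by (\ref{det}), and $2a_{jk}a_{jl}a_{kl}=g_{jkl}$ by (\ref{nine}).
Hence $A_J=p_J$ for $\#J\leq3$.

We proceed by induction on $\#J$, writing $J$ as a disjoint union $I\cup\{i,j,k,l\}$. It
suffices to find a relation among the coordinates indexed by subsets of $J$ that holds at
both $p$ and $A_*$, and that is linear in $p_J$ with a coefficient not vanishing at $p$. In
case (c), the shift of (\ref{ten}) by $I$ will do, by (\ref{coeff}). In case (b), take the
coefficient of $(x^I)^4x_l$ in $H_{\{i,j,k\}}(p)$. The homogeneous form of (\ref{det}) is
$p_\emptyset^2\Det=g_{123}^2-4d_{12}d_{13}d_{23}$, and it gives
$\partial\Det/\partial p_{123}=2g_{123}$. So $p_J$ has the coefficient $2g^I_{ijk}$ in our
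relation. This is nonzero because $(g^I_{ijk})^2=4d^I_{ij}d^I_{ik}d^I_{jk}>0$.
\end{proof}

\section{Invariance and the Hyperdeterminantal Module} \label{sec_module}

The group $G=SL_2(\C)^n$ acts on $\C^{2^n}=\C^2\otimes\cdots\otimes\C^2$. Let $h_T(p)$ be the
hyperdeterminant of the coordinates indexed by subsets of $T$. The {\em hyperdeterminantal
module} of~\cite{HS} is the span of the quartics $p\mapsto h_T(\gamma p)$, for all $T$ and
all $\gamma\in G$. The theorems in \cite{Oeding} and \cite{AV} are phrased in terms of these
quartics, so we check that they express condition~(ii).

The form (\ref{form}) is the determinant of a $2{\times}2$-matrix of linear forms. The three
factors of $G$ indexed by $T$ make unimodular changes of its rows, its columns and its
variables, so they preserve $h_T$. If the factor $\gamma_l$ has first row
$(\alpha_l,\beta_l)$ with $\alpha_l\neq0$ for each $l\notin T$, then it follows that
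$$ h_T(\gamma p) \,\,=\,\, \prod_{l\notin T}\alpha_l^4\,\cdot\,
   H_T(p)\big|_{x_l=\beta_l/\alpha_l}. $$
Such $\gamma$ are dense in $G$. Hence the coefficients of the polynomials $H_T(p)$ span the
hyperdeterminantal module. We can now recover Oeding's theorem in its projective form, and
with it the invariance theorem \cite[Theorem~12]{HS}.

\begin{corollary}
Let $Z_n\subseteq\C^{2^n}$ be the Zariski closure of the set of scalar multiples of
realizable vectors. Then $Z_n$ is the zero set of the hyperdeterminantal module. In
particular, $Z_n$ and its ideal are invariant under $G$.
\end{corollary}

\begin{proof}
The zero set $V$ of the module is closed and $G$-invariant. By Theorem~\ref{main}, it
contains $Z_n$, and each of its points with $p_\emptyset\neq0$ lies in $Z_n$. Let $p$ be any
nonzero point of $V$. The function $\gamma\mapsto(\gamma p)_\emptyset$ is a nonzero
polynomial on the irreducible variety $G$. So $\gamma p\in Z_n$ for a dense set of $\gamma$,
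and therefore $p\in Z_n$.
\end{proof}

Holtz and Sturmfels conjectured that the module generates the prime ideal of $Z_n$, and they
verified this by computer for $n=4$ \cite[Theorem~8 and Conjecture~14]{HS}. Our argument
concerns the zero set only. It does not replace that computation, and to our knowledge the
conjecture remains open.

\end{document}
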